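# Evolving Networks With Two Kinds of Edges: Convergence, Oscillation and Sharp Degree Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preferential attachment with two kinds of edges, where the kind of a new edge is drawn by an arbitrary rule from the state of its older endpoint. The joint degree distribution converges almost surely for every rule with negative feedback and every nondegenerate rule with positive feedback. For an explicit non-monotone rule, it almost surely does not converge. For the model of Sun, Ge and Li we obtain the exact amplitudes, shifts and leading corrections of the two power laws.

## I. Introduction

Growth with preferential attachment produces power-law degree distributions [1]. An initial attractiveness tunes the exponent [2], and networks with one kind of edge are rigorously understood [3]. Many systems, however, carry several kinds of relations on the same nodes.

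Sun, Ge and Li [4] let two kinds of edges, $X$ and $Y$, compete for the links of each new node. By continuum theory they predicted a power law in both sub-networks. Later multiplex models [5,6] prescribe how many edges a new node has in each layer. In [4] these numbers are determined by the network, so the composition feeds back on itself.

The closest rigorous work is that of Backhausz and Rozner [7,8]. Their general limit theorem *assumes* that the law of a new node's composition converges. They verify this, for any number of types, for a proportional rule and its linear perturbations, where the edge counts form a linear urn. For two types of *nodes*, nonlinear rules reduce to a scalar recursion and the proportions always converge [9,10], while three types can cycle [11]. Nonlinear rules for *edges* lead instead to infinite-dimensional dynamics. A similar obstacle arises in sublinear attachment with communities [12].

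We prove convergence for monotone rules, with no linearity, continuity or weak-coupling assumption (Theorem 1). We show that without monotonicity two kinds of edges suffice to destroy convergence (Theorem 2). We then prove and correct the degree laws of [4] (Theorem 3).

Several tools have precedents. The continuous-time description of a node is standard [13]. The instability of oscillations under positive feedback is a theme of monotone dynamics [14], and Benaïm and Faure [15] prove convergence of cooperative stochastic approximations in finite dimension. Their result does not cover our equation, which has infinite memory. We use instead a family of ordered copies of the network; comparison of urn processes goes back to [16].

## II. Model and theoretical approach

We begin with the total degree. Fix an integer $m\ge1$ and a real $f>-m$, and put
$$\kappa=k+f,\quad r=m+f,\quad \alpha=2+\frac fm,\quad \gamma=\alpha+1,\quad b=1-\frac1\alpha,\quad \Lambda=\frac{\Gamma(r+\alpha)}{\Gamma(r)}.$$
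The limiting law of the total degree [2] and its tail are, for $k\ge m$,
$$P(k)=\alpha\Lambda\frac{\Gamma(\kappa)}{\Gamma(\kappa+\gamma)},\qquad \bar P(k)=\sum_{j\ge k}P(j)=\Lambda\frac{\Gamma(\kappa)}{\Gamma(\kappa+\alpha)}. \tag{1}$$

*The model.* The state of a node is $(k,y)$, where $k$ is its degree and $y$ its number of $Y$ edges. Its $X$ degree is $x=k-y$. A *rule* is any function $\varphi(k,y)\in[0,1]$.

Start from a finite network with $n_0$ nodes, all of degree at least $m$. At each step a node arrives with $m$ edges. Independently, each edge chooses an old node $i$ with probability $\kappa_i/S_n$, where $S_n=\sum_i\kappa_i=m\alpha n+O(1)$. The edge is of kind $Y$ with probability $\varphi(k_i,y_i)$, and of kind $X$ otherwise. States are updated after the step, at both ends of each edge. The model of [4] is
$$\varphi(k,y)=\frac{\kappa-gy}{2\kappa}, \tag{2}$$
truncated to $[0,1]$ where this expression is not a probability.

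Let $z_n$ be the empirical distribution of states at size $n$, and write $z_n\psi=\sum_\xi z_n(\xi)\psi(\xi)$. Given the past $\mathcal F_n$, the next node has $Y$ degree $\mathrm{Bin}(m,p_n)$, where $p_n=\sum_i\kappa_i\varphi(k_i,y_i)/S_n$.

*A single node.* Let $T_s=e^{sQ}$ be the Markov semigroup generated by
$$Q\psi(k,y)=\frac\kappa\alpha\big[\varphi\,\psi(k+1,y+1)+(1-\varphi)\psi(k+1,y)-\psi(k,y)\big].$$
In its jump chain $(y_k)_{k\ge m}$, we have $y_{k+1}=y_k+1$ with probability $\varphi(k,y_k)$. The jump times are independent of this chain. Let $\nu_p$ be the law of $(m,\mathrm{Bin}(m,p))$, and let $\mathbb P_p$ refer to the chain started from $\nu_p$. Define
$$\pi_p=\int_0^\infty e^{-s}\nu_pT_s\,ds,\qquad\text{so that}\qquad \pi_p(k,y)=P(k)\,\mathbb P_p(y_k=y).$$

Put $\varphi_k(p)=\mathbb E_p\varphi(k,y_k)$. The degree at age $s$ is negative binomial, which gives
$$H(s,p):=\frac{e^{-s}}{m\alpha}\nu_pT_s(\kappa\varphi)=\sum_{k\ge m}w_k(s)\varphi_k(p),$$
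$$w_{m+j}(s)=be^{-bs}\binom{r+j}{j}e^{-(r+1)s/\alpha}(1-e^{-s/\alpha})^j .$$
Hence $\sum_kw_k=be^{-bs}$ and $\sum_k|w_k'|\le Ce^{-bs}$. Also $me^sw_k(s)$ is the density of the time at which the degree leaves $k$, so
$$\int_0^\infty e^{-\lambda s}w_k(s)\,ds=\frac1m\prod_{j=m}^k\frac{j+f}{j+f+\alpha(1+\lambda)}. \tag{3}$$
In particular,
$$F(p):=\int_0^\infty H(s,p)\,ds=\frac1m\sum_{k\ge m}\bar P(k+1)\varphi_k(p). \tag{4}$$

Each $\varphi_k$ is a Bernstein polynomial of degree $m$, with coefficients $\mathbb E[\varphi(k,y_k)\mid y_m=j]\in[0,1]$. Thus $F$ is a polynomial of degree at most $m$. The functions $H$, $\partial_sH$ and their $p$-derivatives are $O(e^{-bs})$. We write $h=\partial_pH$. A subscript $K$ restricts the sum defining $H$ or $h$ to $k\le K$.

Two jump chains driven by the same uniform variables never cross. So if $\varphi$ is monotone in $y$, every $\varphi_k$ is monotone in the same direction.

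**Theorem 1.** *In each of the following cases, almost surely, $p_n$ converges to a fixed point $p_\infty$ of $F$, and $z_n\to\pi_{p_\infty}$ in total variation.*

*(a) $\varphi$ is nonincreasing in $y$. The fixed point is then unique.*

*(b) $\varphi$ is nondecreasing in $y$, and either $F(p)\equiv p$, or $0<\varphi(\xi_*)<1$ for some state $\xi_*$ with $\pi_{1/2}(\xi_*)>0$. Almost surely, $p_\infty$ is not a point of $(0,1)$ at which $F'>1$.*

Since (2) has $\varphi(m,0)=1/2$, the theorem covers the model of [4] for every real $g$.

**Theorem 2.** *There is $m_0$ such that the following holds for all $m\ge m_0$ and $f\ge0$. Let $L=\lceil4\sqrt m\rceil$ and*
$$\varphi(k,y)=\frac{1+\epsilon_k\operatorname{sgn}(2y-k)}2,\qquad \epsilon_k=\begin{cases}1,&m\le k<m+L,\\-1,&m+L\le k<m+2L,\\0,&k\ge m+2L.\end{cases} \tag{5}$$
*Then $F$ is a contraction. Nevertheless, almost surely, neither the $X$ degree distribution nor the $Y$ degree distribution converges.*

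**Theorem 3.** *For the rule (2) with $g\ge0$, there are constants $B_Y,B_X$ such that the limiting degree distributions satisfy, for every $\varepsilon>0$,*
$$P_Y(y)=\frac{\alpha\Lambda}{(2+g)^\alpha}\,y^{-\gamma}\Big[1+B_Yy^{-1-g/2}+O(y^{-3/2+\varepsilon})\Big], \tag{6}$$
$$P_X(x)=\alpha\Lambda\Big(\frac{1+g}{2+g}\Big)^\alpha\Big(x+f+\frac{\alpha g}{2(1+g)}\Big)^{-\gamma}\Big[1+B_Xx^{-1-g/2}+O(x^{-3/2+\varepsilon})\Big]. \tag{7}$$
*If $f\ge0$ and $0\le g<1$, then*
$$p_\infty=\frac1{2+g}\Big(1+\frac{fg}{2m(\alpha+g)}\Big),$$
$$B_Y=-\frac{f(\gamma+g/2)(\alpha+g/2)}{(\alpha+g)(2+g)^{1+g/2}}\,\frac{\Gamma(r)}{\Gamma(r-g/2)},\qquad B_X=-(1+g)^{g/2}B_Y. \tag{8}$$

### A. An equation with memory

We use logarithmic time: $t_l=\log l$, $z(t)=z_{\lfloor e^t\rfloor}$ and $p(t)=p_{\lfloor e^t\rfloor}$. Set $p(t)=0$ for $t<t_{n_0}$. In this subsection the rule is arbitrary.

**Lemma 1.** *Let $|\psi|\le1$, with $\psi=0$ at degrees above $K$. For $l\ge n_0$ and $t\ge t_l$,*
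$$z(t)\psi=e^{-(t-t_l)}z_lT_{t-t_l}\psi+\int_0^{t-t_l}e^{-s}\nu_{p(t-s)}T_s\psi\,ds+\mathcal E(t). \tag{9}$$
*Here $\mathcal E(t)\to0$ almost surely. Conditionally on $\mathcal F_l$,*
$$\mathbb E|\mathcal E(t)|\le C\big(e^{-t/2}+K^2(1+t)e^{-t}\big),\qquad \mathbb E\sup_t|\mathcal E(t)|\le C_Kl^{-1/2}.$$

*Proof.* At size $j$, a node of degree at most $K$ is hit once with probability $\kappa/(\alpha j)+O(K^2/j^2)$. It is hit more often with probability $O(K^2/j^2)$. On degrees at most $K$, therefore,
$$(j+1)z_{j+1}-jz_j=z_jQ+\nu_{p_j}+\Delta_{j+1}+O(K^2/j) \tag{10}$$
in $\ell^1$ norm, with martingale differences $\|\Delta_j\|_1\le4m+2$.

Let $n=\lfloor e^t\rfloor$ and $\psi_j=T_{\log(n/j)}\psi$. Then $\psi_j=\psi_{j+1}+Q\psi_{j+1}/j+O(K^2/j^2)$, so
$$(j+1)z_{j+1}\psi_{j+1}-jz_j\psi_j=(\nu_{p_j}+\Delta_{j+1})\psi_{j+1}+O(K^2/j).$$
Sum over $l\le j<n$, divide by $n$, and replace the sum containing $\nu_{p_j}$ by an integral. This gives (9) with
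$$\mathcal E=\frac1n\sum_j\Delta_{j+1}\psi_{j+1}+O\Big(\frac{K^2(1+\log(n/l))}n\Big).$$
The first term has $L^2$ norm $O(n^{-1/2})$. With $W_j=\sum_{l<i\le j}\Delta_i$, summation by parts bounds it by
$$\frac{\|W_n\|_1}n+\frac{CK}n\sum_{j<n}\frac{\|W_j\|_1}j.$$
Finally $W_j/j\to0$ almost surely, and Doob's inequality on dyadic blocks gives $\mathbb E\sup_j\|W_j\|_1/j\le C_Kl^{-1/2}$. ∎

**Lemma 2.** *Let $R(t)=\int_0^\infty H(s,p(t-s))\,ds$. Almost surely, $p(t)-R(t)$ tends to zero and is absolutely integrable on $[t_{n_0},\infty)$.*

*Proof.* Apply Lemma 1, with $l=n_0$, to the rescaled functions $\kappa\varphi\mathbf 1_{k\le K}$ and $\kappa\mathbf 1_{k\le K}$. Since $z(t)\kappa=m\alpha+O(e^{-t})$, the second application controls the weight of the degrees above $K$. Its main term is $\sum_{k>K}\bar P(k+1)/m=O(K^{1-\alpha})$. Thus
$$|p(t)-R(t)|\le C\big(K^{1-\alpha}+e^{-bt}+Ke^{-t}+K|\mathcal E_1(t)|+K|\mathcal E_2(t)|\big).$$
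Letting $t\to\infty$ and then $K\to\infty$ proves the first claim. Taking $K\asymp e^{t/4}$ shows that $\mathbb E|p(t)-R(t)|$ decays exponentially, which proves the second. ∎

The function $R$ has the bounded right derivative
$$\dot R(t)=H(0,p(t))+\int_0^\infty\partial_sH(s,p(t-s))\,ds. \tag{11}$$
Hence every sequence of translates $p(t_j+\cdot)$ with $t_j\to\infty$ has a locally uniformly convergent subsequence. The limits form a compact, translation-invariant set $\Omega$ of $C^1$ functions $u:\mathbb R\to[0,1]$, which satisfy
$$u(t)=\int_0^\infty H(s,u(t-s))\,ds,\qquad \dot u(t)=\int_0^\infty h(s,u(t-s))\,\dot u(t-s)\,ds. \tag{12}$$
By (11), $\dot R$ converges to $\dot u$ along the same translates, and $\dot u$ depends continuously on $u\in\Omega$.

If $p_n\to a$, then Lemma 2 gives $F(a)=a$, and Lemma 1 gives $z_n\to\pi_a$ pointwise, hence in total variation.

Conversely, suppose that the degree distribution of one sub-network converges. The total degrees are uniformly integrable, since their law converges to $P$ and their mean to $2m$, the mean of $P$. So the number of $Y$ edges divided by $n$ converges. That number is $m\sum_{j<n}p_j+o(n)$. Thus $\int_0^\infty e^{-s}u(t-s)\,ds$ equals one fixed constant for all $t$ and all $u\in\Omega$. Differentiation shows that every $u$ equals this constant, so $p_n$ converges.

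It therefore suffices to decide whether $p_n$ converges.

### B. Negative feedback

*Proof of Theorem 1(a).* Couple jump chains $y_k,y_k'$ started at $j$ and $j+1$. Their difference is $1$ until they merge, and $0$ afterwards. They merge at degree $k$ with probability $\mathbb E[\varphi(k,y_k)-\varphi(k,y_k')]$, and these probabilities sum to at most $1$. Differentiating the Bernstein polynomials gives
$$\varphi_k'\le0,\qquad \sum_k|\varphi_k'(p)|\le m.$$
So $F$ has a unique fixed point $a$, and by (4),
$$\int_0^\infty|H(s,p)-H(s,a)|\,ds=|F(p)-F(a)|\le\bar P(m+1)\,|p-a|.$$
Let $I_T=\int_{t_{n_0}}^T|p(t)-a|\,dt$. Fubini's theorem yields
$$I_T\le\bar P(m+1)I_T+\frac1b+\int_{t_{n_0}}^\infty|p-R|.$$
Since $\bar P(m+1)<1$, we get $I_\infty<\infty$. Then
$$|p(t)-a|\le C\int_0^\infty e^{-bs}|p(t-s)-a|\,ds+o(1)\longrightarrow0. \qquad ∎$$

### C. Positive feedback

We now prove Theorem 1(b). If every $\varphi_k$ is constant, Lemma 2 gives the result. Otherwise $h(s,p)>0$ for $s>0$ and $0<p<1$, which we assume from now on.

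*The case $F(p)\equiv p$.* Let $\bar H(s,p)=\int_s^\infty H(s',p)\,ds'$. The function $\int_0^\infty\bar H(s,p(t-s))\,ds$ has derivative $p(t)-R(t)$, so it converges.

Let $a=\limsup p$, and take $u\in\Omega$ with $u(0)=a$. Since $u\le a$ and $F(a)=a$, equation (12) forces $u\equiv a$ on $(-\infty,0]$. The limit above is therefore $\int_0^\infty\bar H(s,a)\,ds$. The same argument applies to $\liminf p$. This integral is strictly increasing in $a$, so $p$ converges.

*The case $F(p)\not\equiv p$.* We show that an oscillating trajectory amplifies every small positive perturbation, and that such trajectories have probability zero. We need the following trapping property.

> **(T)** Suppose $F(a)-a>e^{-bL}$, and some $u\in\Omega$ exceeds $a$ on a closed interval of length $L$. Then $\liminf p\ge a$. Symmetrically, if $a-F(a)>e^{-bL}$ and $u<a$ on such an interval, then $\limsup p\le a$.

Indeed, $p\ge a$ on $[t-L,t)$ implies $p(t)\ge F(a)-e^{-bL}-o(1)>a$ for large $t$. After a sufficiently late interval of this kind, there can be no first passage below $a$. The second statement is proved in the same way.

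**Lemma 3.** *Suppose $p$ does not converge. If $u\in\Omega$ is monotone on $(-\infty,0]$, then it equals a constant $a$ there, and $F'(a)>1$.*

*Proof.* Suppose $u$ is nondecreasing and nonconstant on $(-\infty,0]$. By the second equation in (12), it is nondecreasing on $\mathbb R$. Choose $t$ with $\dot u(t)>0$, and put $a=u(t)$. The first equation gives $F(a)>a$, and $u>a$ on $(t,\infty)$. By (T), $\liminf p\ge a$. This is impossible, because $u$ takes values below $a$. The nonincreasing case is symmetric.

So $u\equiv a$ on the past, $F(a)=a$, and the constant $a$ belongs to $\Omega$. Assume $F'(a)\le1$.

For small $\rho>0$, the trajectory leaves $(a-\rho,a+\rho)$ after arbitrarily long stays in it. Taking limits at the exit times gives $u_\rho\in\Omega$ with $|u_\rho-a|\le\rho$ on $(-\infty,0]$, and equality at $0$. By symmetry, suppose $u_\rho(0)=a+\rho$ along a sequence $\rho\to0$.

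Put $\tilde u=(u_\rho-a)/\rho$. By (11), $\tilde u$ is Lipschitz on $(-\infty,0]$, uniformly in $\rho$. Taylor's formula gives
$$\tilde u(t)=\int_0^\infty h(s,a)\tilde u(t-s)\,ds+O(\rho),\qquad t\le0. \tag{13}$$
At $t=0$ this forces $F'(a)=1$. Thus $h(\cdot,a)$ is a probability density, and it is positive for $s>0$ because every $w_k$ is. The same equation at $t=0$ then shows that $\tilde u\to1$ locally uniformly on $(-\infty,0]$.

Define
$$V(t)=\int_0^\infty\Big(\int_s^\infty h(s',a)\,ds'\Big)\big(1-\tilde u(t-s)\big)\,ds.$$
Then $V(0)=o(1)$, and $\dot V=O(\rho)$ for $t\le0$ by (13). The Lipschitz bound shows that $\tilde u(t)\le1/2$ implies $V(t)\ge c>0$. Consequently $u_\rho>a':=a+\rho/2$ on an interval of length $L=c'/\rho$.

Since $F(p)-p$ is a nonzero polynomial of degree at most $m$, we have $|F(a')-a'|\ge c\rho^m>e^{-bL}$ for small $\rho$. If $F(a')>a'$, then (T) gives $\liminf p\ge a'>a$. If $F(a')<a'$, then (T), applied to the constant $a$, gives $\limsup p\le a'<u_\rho(0)$. Both are contradictions. ∎

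**Lemma 4.** *Suppose $p$ does not converge, or converges to a point with $F'>1$. Then there are positive rationals $\eta,\varepsilon,L,t_*$ and an integer $K$ such that $v=\eta+|\dot R|$ satisfies*
$$\int_0^Lh_K(s,p(t-s))\,v(t-s)\,ds\ge v(t)+\varepsilon\qquad(t\ge t_*). \tag{14}$$

*Proof.* Define continuous functions on $\Omega$ by
$$I_1(u)=\int_0^\infty h(s,u(-s))|\dot u(-s)|\,ds-|\dot u(0)|,\qquad I_2(u)=\int_0^\infty h(s,u(-s))\,ds-1.$$
By (12), $I_1\ge0$. Wherever $\dot u\ne0$ we have $0<u<1$, and hence $h>0$. So $I_1(u)=0$ implies that $u$ is monotone on $(-\infty,0]$. Lemma 3 then gives $I_2(u)>0$. If $p$ converges, $I_2>0$ holds by hypothesis.

On the compact set $\{I_2\le0\}$, the function $I_1$ is therefore bounded away from zero. For small $\eta$ and $\varepsilon$ it follows that $I_1+\eta I_2\ge3\varepsilon$ throughout $\Omega$.

Every limit point of $\int_0^\infty h(s,p(t-s))v(t-s)\,ds-v(t)$ is a value of $I_1+\eta I_2$. This expression is thus eventually at least $2\varepsilon$. Since $v$ is bounded, truncation at large $L$ and $K$ costs at most $\varepsilon$, uniformly in $t$. ∎

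**Lemma 5.** *Fix $\eta,\varepsilon,L,K,t_*,c_0>0$. The event $E$ that (14) holds and $\limsup_nz_n(\xi_*)>c_0$ has probability zero.*

*Proof.* Suppose $\mathbb P(E)>0$. The constants below do not depend on the parameters $\theta$ and $N$ that we introduce.

Put $\psi=\kappa\varphi\mathbf 1_{k\le K}/(m\alpha)$. Each $T_s\psi$ is nondecreasing in $y$. Since (14) requires $h_K\not\equiv0$, there is $i\in\{0,\dots,m-1\}$ with
$$T_s\psi(m,i+1)-T_s\psi(m,i)\ge c\qquad(1\le s\le L+1). \tag{15}$$

We have $\eta\le v\le C$. By monotonicity and Taylor's formula, there is $\lambda_0>0$ with the following property. If (14) holds at $t$, $0<\lambda\le\lambda_0$, and $p+\lambda v\le p'\le1$ on $[t-L,t)$, then
$$\int_0^L\big[H_K(s,p'(t-s))-H_K(s,p(t-s))\big]ds\ge\lambda\big(v(t)+\varepsilon/2\big). \tag{16}$$
Fix an integer $J>1/(\lambda_0\eta)$.

*Ordered copies.* Generate the untyped network first. Give each edge an independent uniform variable $U$, and declare it $Y$ when $U<\varphi$ at its target.

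Fix a history up to size $N$ with $z_N(\xi_*)>c_0$. Let $N'=\lceil(1+\beta)N\rceil$, for a small constant $\beta\in(0,1/2)$. Construct copies $j=0,\dots,J$ with the same untyped network and the same variables $U$. In copy $j$, replace $U$ by $U^{1+j\theta/\sqrt N}$ for edges born between $N$ and $N'$. By induction, the $Y$ degree of every node is nondecreasing in $j$.

The density of $U^{1+a}$ has squared $L^2$ norm $1/(1-a^2)$. At most $mN$ variables are modified, so for large $N$ the Cauchy–Schwarz inequality gives
$$\mathbb P(\text{copy }j\notin E\mid\mathcal F_N)\le e^{mJ^2\theta^2}\,\mathbb P(E^c\mid\mathcal F_N)^{1/2}. \tag{17}$$

*Creating a gap.* Call a node born between $N$ and $N'$ *good* if all its targets were in state $\xi_*$ at size $N$ and had not been hit since. For small $\beta$, at least $c_0N/2$ such targets remain throughout the window. So each new node is good with conditional probability at least $c_1>0$, where $c_1$ does not depend on $\beta$.

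Each edge hits a previously untouched node of the window with conditional probability at most $C\beta$. With probability tending to one, at least $c_1\beta N/2$ nodes are therefore good, and at most $C\beta^2N$ nodes of the window are hit. Fix $\beta$ so small that at least $cN$ good nodes are still untouched at size $N'$.

These nodes are determined by the history and the untyped network. An edge of such a node is $Y$ in copy $j$ exactly when
$$U<\varphi(\xi_*)^{1/(1+j\theta/\sqrt N)}.$$
Hence, independently, each of these nodes has $Y$ degree $i$ in copy $j$ and $i+1$ in copy $j+1$ with probability at least $c\theta/\sqrt N$. By (15), with probability tending to one, all $j<J$ satisfy
$$(z^{j+1}_{N'}-z^j_{N'})T_s\psi\ge c\theta/\sqrt N\qquad(1\le s\le L+1). \tag{18}$$
The left side is nonnegative for every $s\ge0$.

*Amplifying the gap.* Let $d=p^{j+1}-p^j\ge0$ and $\tau=\log N'$. Nodes of degree above $K$ contribute nonnegatively to $d$, so they can be dropped. After size $N'$ all copies follow the original dynamics, and Lemma 1 gives
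$$\begin{aligned}d(t)\ge{}&e^{-(t-\tau)}(z_{N'}^{j+1}-z_{N'}^j)T_{t-\tau}\psi\\&+\int_0^{t-\tau}\big[H_K(s,p^{j+1}(t-s))-H_K(s,p^j(t-s))\big]ds-A.\end{aligned} \tag{19}$$
One random variable $A$, with $\mathbb EA\le C/\sqrt N$, serves for all $t\ge\tau$ and all $j<J$. The integrand is nonnegative.

Let $v$ be the function of Lemma 4 for copy $j$. Take $\lambda=c_2\theta/\sqrt N$, with $c_2$ a small constant. If (18) holds and $A\le\lambda\min(1,\varepsilon/4)$, then (19) gives $d\ge\lambda v$ on $[\tau+1,\tau+L+1]$.

Suppose also that copy $j$ lies in $E$. By (16) and (19),
$$d\ge\lambda v\text{ on }[t-L,t)\quad\Longrightarrow\quad d(t)\ge\lambda\big(v(t)+\varepsilon/4\big).$$
Both $d$ and $v$ are right-continuous, so there is no first violation of $d\ge\lambda v$. Since $v\le C$, we obtain $d\ge(1+c)\lambda v$ for all $t\ge\tau+L+1$. We repeat this step until $\lambda$ reaches $\lambda_0$. Eventually, then, $d\ge\lambda_0\eta$.

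*Choice of parameters.* First take $\theta$ so large that the bound on $A$ holds with probability at least $3/4$. By Lévy's zero–one law, $\mathbb P(E\mid\mathcal F_N)\to1$ on $E$. So there are arbitrarily large $N$, and histories with $z_N(\xi_*)>c_0$, for which (17) puts all copies in $E$ with probability at least $3/4$. For large $N$, (18) also holds with probability at least $3/4$.

With positive probability, we thus have $p^J-p^0\ge J\lambda_0\eta>1$ eventually. This is impossible. ∎

To finish, suppose that $p$ does not converge, or converges to a point of $(0,1)$ with $F'>1$. Then some $u\in\Omega$ has $0<u(0)<1$. For $0<p<1$, the measure $\nu_p$ charges all states of degree $m$, so Lemma 1 gives $\limsup z_n(\xi_*)>0$. By Lemma 4, this outcome lies in a countable union of the null events of Lemma 5. Theorem 1(b) follows. ∎

### D. Networks without a limiting distribution

We use the following special case of the discrete-time theorem of Raimond and Tarrès [17, Sec. 2.2], which corrects and extends earlier results [18]. Let
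$$Z_{n+1}-Z_n=\frac{\Phi(Z_n)+\Delta_{n+1}+O(1/n)}{n+1} \tag{20}$$
in $\mathbb R^d$, with $\Phi$ of class $C^2$ and bounded martingale differences $\Delta_n$. Suppose that $\Phi(z_*)=0$ and that $D\Phi(z_*)$ has an eigenvalue with positive real part. Let $\Delta^+$ be the spectral projection of $\Delta$ on the unstable subspace. If $\liminf\mathbb E[\|\Delta_{n+1}^+\|^2\mid\mathcal F_n]>0$ almost surely, then $\mathbb P(Z_n\to z_*)=0$.

*Proof of Theorem 2.* Under (5), the jump chain adds $L$ edges of its initial majority kind, and then $L$ edges of the other kind. An initial tie is broken by the first edge. Hence
$$\varphi_k(p)=\tfrac12+\epsilon_k\big(M(p)-\tfrac12\big),$$
where $M(p)$ is the probability that $Y$ wins a majority vote among $m$ independent edges, with fair tie-breaking. If $2j+1$ is the largest odd integer not exceeding $m$, then $M'(p)=(2j+1)\binom{2j}j[p(1-p)]^j$. So $\max M'=M'(1/2)\sim\sqrt{2m/\pi}$.

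By (3),
$$G(\lambda):=\sum_k\epsilon_k\int_0^\infty e^{-\lambda s}w_k\,ds=\frac1m\sum_{j=0}^{L-1}(\Pi_j-\Pi_{j+L}),\qquad \Pi_j=\prod_{i=0}^j\Big(1+\frac{\alpha(1+\lambda)}{r+i}\Big)^{-1}.$$
For $f\ge0$ we have $\alpha/r\le2/m$, so $0\le G(0)\le2L^2/m^2$. Therefore
$$F(p)=\tfrac12+G(0)\big(M(p)-\tfrac12\big)$$
has derivative $O(m^{-1/2})$. For large $m$ it is a contraction with fixed point $1/2$.

Now put $\lambda_1=r/(\alpha L)-1$, which is positive for large $m$. At this value, $\Pi_j=e^{-j/L}+o(1)$ uniformly in $j<2L$ and $f\ge0$. Thus
$$M'(\tfrac12)G(\lambda_1)\longrightarrow4\sqrt{2/\pi}\,(1-e^{-1})^2>1.$$
By continuity, $M'(\tfrac12)G(\lambda)=1$ for some $\lambda>0$.

Let $Z_n$ be the restriction of $z_n$ to degrees below $m+2L$, and put $\psi=\kappa(\varphi-\frac12)/(m\alpha)$. Then $p_n=\frac12+Z_n\psi+O(1/n)$. By (10), $Z_n$ satisfies (20) with the polynomial field
$$\Phi(z)=z(Q-1)+\nu_{1/2+z\psi}.$$
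This field vanishes at the restriction $z_*$ of $\pi_{1/2}$.

Set $\chi=(1+\lambda-Q)^{-1}\psi$, and let $\nu'$ be the derivative of $\nu_p$ at $1/2$. Then $\nu'\chi=M'(\frac12)G(\lambda)=1$, and so
$$(Q-1)\chi+\psi\,(\nu'\chi)=\lambda\chi.$$
Thus the linear functional $z\mapsto z\chi$ is an eigenfunctional of $D\Phi(z_*)$ with eigenvalue $\lambda>0$. In particular, $|\Delta\chi|\le C\|\Delta^+\|$.

For large $n$, with conditional probability bounded away from zero, all $m$ new edges choose nodes of degree at least $m+2L$. On this event the increment of $nZ_n\chi$ is $\chi(m,\mathrm{Bin}(m,1/2))$. It is nonconstant, because $\nu'\chi\ne0$. The noise condition follows, and $\mathbb P(Z_n\to z_*)=0$.

By Sec. II A, convergence of either degree distribution would imply $p_n\to1/2$, and hence $Z_n\to z_*$. ∎

### E. The $Y$ and $X$ sub-networks

*Proof of Theorem 3.* By Theorem 1(a), the limit is $\pi_{p_\infty}$. Put $c=g/2$. For the $Y$ sub-network let $\ell=y$ and $q=1/(2+g)$. For the $X$ sub-network let $\ell=x+f$ and $q=(1+g)/(2+g)$. Write $a=1/q$.

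In both cases the jump chain increases $\ell$ with probability
$$q-cD/\kappa,\qquad D=\ell-q\kappa,$$
truncated to $[0,1]$. The deviation $D$ has bounded increments, and its drift never has the sign of $D$. Azuma's inequality, applied from the last change of sign or from the start, gives
$$\mathbb P(|D|>\kappa^{1/2+\varepsilon})\le C\kappa\, e^{-\kappa^{2\varepsilon}/C}.$$

Let $\tau_\ell$ be the value of $\kappa$ when level $\ell$ is first reached. Put $\delta=\tau_\ell-a\ell$ and $\zeta=\tau_{\ell+1}-\tau_\ell$. The preceding bound gives $|\delta|\le\ell^{1/2+\varepsilon}$, and $\zeta$ then has a geometric tail, so $\zeta\le\ell^\varepsilon$. The exceptional event contributes less than any power of $1/\ell$ to all the moments below, and off this event the truncation is inactive. We let $\varepsilon$ change from line to line, and write $O_j=O(\ell^{-j/2+\varepsilon})$.

Given $\delta$, attempt number $i+1$ to leave level $\ell$ succeeds with probability
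$$q+\frac{cq^2(\delta+i)}\ell-\frac{cq^3\delta^2}{\ell^2}+O_3.$$
Summing the perturbed geometric series gives
$$\mathbb E[\zeta\mid\delta]=a-\frac{c(\delta+a-1)}\ell+\frac{c(1+c)q\delta^2}{\ell^2}+O_3,\qquad \mathbb E[\zeta(\zeta-1)\mid\delta]=2a(a-1)+O_1. \tag{21}$$

Put $\omega=(a-1)/(1+2c)$. From one level to the next, $\delta$ increases by $\zeta-a$. Therefore
$$\mathbb E\delta_{\ell+1}^2=(1-2c/\ell)\,\mathbb E\delta_\ell^2+a(a-1)+O_1,$$
which gives $\mathbb E\delta^2=a\omega\ell+O(\ell^{1/2+\varepsilon})$. For $\mu_\ell=\mathbb E\delta$, equation (21) now yields
$$\mu_{\ell+1}+c\omega=(1-c/\ell)(\mu_\ell+c\omega)+O_3.$$
Solving this recursion gives, for some constant $B$,
$$\mu_\ell=-c\omega+B\ell^{-c}+O_1. \tag{22}$$

The limiting probability of level $\ell$ is $\mathbb E\sum_{i=0}^{\zeta-1}P(\tau_\ell+i-f)$. By (1), $P(k)=\alpha\Lambda(\kappa+\alpha/2)^{-\gamma}(1+O(\kappa^{-2}))$. So this probability equals
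$$\alpha\Lambda(a\ell)^{-\gamma}\,\mathbb E\Big[\zeta\Big(1-\frac{\gamma q(\delta+\alpha/2)}\ell+\frac{\gamma(\gamma+1)q^2\delta^2}{2\ell^2}\Big)-\frac{\gamma q\zeta(\zeta-1)}{2\ell}+O_3\Big].$$
By (21), the expectation divided by $a$ is
$$1+\frac q\ell\Big[-c(\mu_\ell+c\omega)-\gamma\Big(\mu_\ell+\frac\alpha2\Big)+\frac{\gamma(\gamma+1)\omega}2+c\gamma\omega-\gamma(1+2c)\omega\Big]+O_3.$$
Substituting (22), we obtain the probability
$$\alpha\Lambda q^\alpha\ell^{-\gamma}\Big[1-\frac{\gamma\alpha q(1-\omega)}{2\ell}-q(\gamma+c)B\ell^{-1-c}+O_3\Big]. \tag{23}$$
For $Y$ we have $\omega=1$, which proves (6). For $X$ we have $q(1-\omega)=g/(1+g)$, which proves (7).

Finally, let $f\ge0$ and $0\le g<1$, so that truncation never occurs. Put $\Psi_k=\prod_{j=m}^{k-1}(1-c/(j+f))$. Then $D_k/\Psi_k$ is a martingale; call its mean $D_*$. Since $Q\Psi=-c\Psi/\alpha$, we have $\sum_kP(k)\Psi_k=\alpha/(\alpha+c)$.

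By (4), the fixed-point equation says that $\pi_{p_\infty}$ has mean $Y$ degree $2mp_\infty$. For the $Y$ sub-network this reads
$$2mp_\infty=q(2m+f)+\frac{\alpha D_*}{\alpha+c},\qquad D_*=mp_\infty-qr.$$
Thus $D_*=-qf(\alpha+c)/(\alpha+2c)$, which gives the stated $p_\infty$. For the $X$ sub-network, $D_*$ is the negative of this number.

Stop the martingale when level $\ell$ is reached. This is legitimate, since the martingale grows at most polynomially and $\tau_\ell$ has all moments. At that time $D=-q\delta$, and
$$\frac1\Psi=\frac{\Gamma(r-c)}{\Gamma(r)}(a\ell)^c\Big(1+\frac{cq\delta}\ell+O_2\Big).$$
Taking expectations and using (22) gives $B=-D_*q^{c-1}\Gamma(r)/\Gamma(r-c)$. Substitution in (23) proves (8). ∎

## III. Comparison with numerical simulations

We report no new simulations, and compare only with the predictions and observations of [4].

Theorem 3 confirms the predicted exponent $3+f/m$ and the asymptotic ratios
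$$1:\Big(\frac{1+g}{2+g}\Big)^\alpha:\Big(\frac1{2+g}\Big)^\alpha$$
of the total, $X$ and $Y$ distributions. For $g>0$ it also confirms that the $Y$ distribution has no shift.

Two predictions change. The amplitude contains $\Gamma(r+\alpha)/\Gamma(r)$ instead of $r^\alpha$; for $m=f=5$ these are $1320$ and $1000$. The shift of the $X$ distribution is $f+\alpha g/(2(1+g))$ instead of $f$.

The simulations in [4] depart from continuum theory at $g=0.1$, and this was attributed to finite running time. Equations (6)–(8) exhibit a departure that persists in the infinite network. For $f>0$, the term containing $B_Y$ acts as a shift $-B_Yy^{-g/2}/\gamma$, which tends to $f/2$ as $g\to0$. At $g=0.1$, halving this shift requires multiplying the degree by $2^{20}$. Moreover $B_X>0$, which agrees in sign with the excess of $X$ degrees reported there.

## IV. Discussions

The kind of an edge is inherited by a new node and influences that node's later edges. This delay is why the composition obeys the equation with memory (12) instead of a scalar differential equation. It is also why the stationary equation $F(p)=p$ does not decide convergence. In Theorem 2, positive feedback acts early and negative feedback acts later. They nearly cancel in $F$, but the equilibrium is unstable.

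Monotonicity removes this possibility. Under negative feedback, one extra $Y$ edge at a node suppresses at most one later $Y$ edge there, however strong the feedback is. Under positive feedback, an oscillating trajectory would drive ordered copies of the network further apart than the interval $[0,1]$ allows. The limit can then be random, as it is for the proportional rule $\varphi=y/k$ of [7], for which $F(p)\equiv p$.

Some cases remain open. Theorem 1(b) does not cover increasing rules that are deterministic on all reachable states, unless $F(p)\equiv p$. It does not determine the law of $p_\infty$ when $F$ has several fixed points. We have not found the smallest $m$ that permits oscillation. Our monotonicity arguments also use that there are exactly two kinds of edges.
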